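\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tL}{\widetilde\Lambda}

\title{On the enumeration of $k$-edge-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We enumerate $k$-edge-connected graphs for every $k$, extending the known cases $k\le 3$.
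The generating function for labeled graphs by degree sequence is determined by a finite
triangular system of equations in symmetric functions, which for $k=1$ reduces to the
logarithm formula for connected graphs. We give an analogous formula for unlabeled graphs,
we compute the labeled numbers in polynomial time for fixed $k$, and we prove that the
exponential generating function for $k$-edge-connected $r$-regular graphs is differentially
algebraic. The underlying M\"obius inversion applies to any host graph. It counts the
$k$-edge-connected spanning subgraphs of a graph on $n$ vertices in time $(k+2)^n$, up to
a polynomial factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Connected graphs are counted by a logarithm. If $y$ marks edges, the exponential generating
function for labeled connected simple graphs is given by Riddell's formula
\[
\log \sum_{n\ge 0}(1+y)^{\binom n2}\frac{t^n}{n!}
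\]
(see \cite[Chapter 1]{HP}), and Harary \cite{Harary} obtained its analog for unlabeled
graphs. Degrees can be recorded by means of symmetric functions.\footnote{Our conventions
for symmetric functions are in Appendix~\ref{sec:app}.} Let
\begin{equation}\label{eq:GH}
G:=\prod_{i<j}(1+yx_ix_j),\qquad H:=\sum_{d\ge0}a_dh_d .
\end{equation}
When each vertex of degree $d$ has weight $a_d$, Riddell's formula becomes
\begin{equation}\label{eq:log}
\log\,\langle \exp(tH),G\rangle .
\end{equation}
Gessel \cite{Gessel} used the scalar product in \eqref{eq:log} to prove that $r$-regular
graphs have a D-finite generating function. Decomposition into components also counts the
connected spanning subgraphs of an arbitrary graph on $n$ vertices. Up to polynomial factors,
Buzacott \cite{Buzacott} did this in time $3^n$, and Bj\"orklund, Husfeldt, Kaski and Koivisto
\cite{BHKK2} in time $2^n$.

A graph is \emph{$k$-edge-connected} if at least $k$ edges leave every nonempty proper subset
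of its vertices. (The graph with one vertex is included.) Enumeration by connectivity is among
the unsolved problems listed by Harary and Palmer \cite[Chapter 10]{HP}. Hanlon and Robinson
\cite{HR} counted $2$-edge-connected graphs. Wormald \cite{Wormald} counted labeled cubic
graphs of each connectivity, and Pootheri \cite{Poo1} counted labeled $3$-edge-connected graphs;
see \cite{Poo2} for unlabeled classes. These results decompose a graph along its small cuts,
in a way that is specific to each $k$. To our knowledge no formula was known for any $k\ge4$.

We show that \eqref{eq:log} has an analog for every $k$. Let $\Lambda_{<k}$ be the space of
symmetric functions of degree less than $k$. There is a unique series
$\ell\in t\Lambda_{<k}[[t]]$ such that
\begin{equation}\label{eq:system}
\langle \exp(tH-\ell),\,G\,p_\nu\rangle=\delta_{\nu,\emptyset}
\qquad\text{for all partitions $\nu$ with }|\nu|<k,
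\end{equation}
and we prove that the exponential generating function for $k$-edge-connected graphs is
\begin{equation}\label{eq:answer}
C_k(t)=\langle \ell,G\rangle .
\end{equation}
For $k=1$ the series $\ell$ is a scalar and we recover \eqref{eq:log}. For $k=2,3,4,5$ the
system has $2,4,7,12$ equations. Replacing the exponential by a plethystic one, and $G$ by a
similar product, gives the generating function for unlabeled graphs. We deduce from
\eqref{eq:answer} that the labeled numbers can be computed in polynomial time for fixed $k$,
and that the series for $k$-edge-connected $r$-regular graphs satisfies an algebraic
differential equation.

Our proof applies inclusion--exclusion to the \emph{minimal} vertex sets with fewer than $k$
outgoing edges. Such a set is attached to the rest of the graph by fewer than $k$ half-edges,
so its contribution is a linear functional on polynomials of degree less than $k$. These
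functionals are determined recursively by the fact that every set with fewer than $k$ outgoing
edges contains a minimal one.

The recursion is valid for any host graph, with capacities and with nonuniform connectivity
requirements of size at most $k$. For a host graph with $n$ vertices and $m$ edges, it counts
the spanning subgraphs that meet the requirements in
\begin{equation}\label{eq:time}
(k+2)^n\,(n+m)^{O(1)}
\end{equation}
arithmetic operations. In particular it computes exactly the probability that a network with
independent edge failures ceases to be $k$-edge-connected, which Karger \cite{Karger} showed
how to approximate for fixed $k$. For comparison, Agrawal, Misra, Panolan and Saurabh
\cite{AMPS} find one cheapest $k$-edge-connected spanning subgraph in time $2^{O(kn)}$. For
polynomially bounded integer costs we reduce the exponent to $O(n\log(k+1))$, in graphs and in
digraphs.

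Section~\ref{sec:basic} contains the properties of cuts that we need and the M\"obius inversion.
In Section~\ref{sec:host} we derive the recursion and the bound \eqref{eq:time}.
Formula \eqref{eq:answer} and its consequences are proved in Section~\ref{sec:sym}, and
unlabeled graphs are treated in Section~\ref{sec:unl}. In Section~\ref{sec:related} we discuss
the origins of the techniques.

\section{Basic properties of deficient sets}\label{sec:basic}

In this section and the next, $(V,E)$ is a finite graph without loops, in which parallel edges
are allowed and each edge $e$ has a positive integer capacity $c_e$. Let $E(U)$ be the set of
edges with both ends in $U$. For $F\subseteq E$ and $A\subseteq V$, let $d_F(A)$ be the total
capacity of the edges of $F$ with exactly one end in $A$. We write $d_F(v)$ for $d_F(\{v\})$.

\subsection{Requirements and pieces}

Sets $A$ and $B$ \emph{overlap} if $A\cap B$, $A\setminus B$ and $B\setminus A$ are nonempty.
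An integer function $f$ on the nonempty subsets of a set is \emph{skew-supermodular} if
\begin{equation}\label{eq:skew}
f(A)+f(B)\le\max\{f(A\cap B)+f(A\cup B),\ f(A\setminus B)+f(B\setminus A)\}
\end{equation}
whenever $A$ and $B$ overlap. We fix such a function $f$ on $V$ and an integer $k\ge1$ with
$f\le k$. A set $F\subseteq E$ \emph{covers} $f$ if $d_F(A)\ge f(A)$ for all nonempty
$A\subseteq V$.

The constant function $k$ is skew-supermodular. So is the function equal to $k$ on proper
subsets and to $0$ on $V$. With unit capacities, its covers are the $k$-edge-connected spanning
subgraphs. More generally, given symmetric requirements $r(u,v)\in\{0,\dots,k\}$, the function
\[
f(A)=\max\{r(u,v):u\in A,\ v\notin A\},\qquad f(V)=0,
\]
is skew-supermodular (see \cite{Jain}). Its covers are the subgraphs in which the maximum flow
between each pair $u,v$ is at least $r(u,v)$. These are the feasible solutions of the
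capacitated survivable network design problem.

\begin{definition}
A \emph{piece} is a triple $(U,F,b)$ with $\emptyset\ne U\subseteq V$, $F\subseteq E(U)$ and
$b\in\NN^U$. For nonempty $A\subseteq U$ let
\[
d(A):=d_F(A)+\sum_{v\in A}b_v,\qquad q(A):=f(A)-d(A).
\]
We call $A$ \emph{deficient} if $q(A)>0$. The piece is \emph{free} if it has no deficient set.
\end{definition}

One should think of $b_v$ as the capacity of the edges that leave $U$ at $v$. Write
$|b|=\sum_v b_v$. Since $d_F(U)=0$, the set $U$ itself is deficient if and only if $|b|<f(U)$.
This condition does not involve $F$.

The function $d$ satisfies the standard inequalities
\begin{equation}\label{eq:cut}
\begin{split}
d(A)+d(B)&\ge d(A\cap B)+d(A\cup B),\\
d(A)+d(B)&\ge d(A\setminus B)+d(B\setminus A),
\end{split}
\end{equation}
as one checks for each edge and each $b_v$ separately. Hence $q$ is skew-supermodular.
A nonempty family of sets is \emph{connected} if its intersection graph is connected.
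Minimality always refers to inclusion.

\begin{lemma}\label{lem:uncross}
In every piece the following hold.
\begin{enumerate}
\item The union of a connected family of minimal deficient sets is deficient.
\item If $f$ is the constant $k$, distinct minimal deficient sets are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be the union. Choose a nonempty $A\subseteq W$ for which $q(A)$ is as large as
possible, so that $q(A)>0$. Suppose that a member $B$ of the family meets $A$ and is not
contained in $A$. By minimality of $B$, the set $A$ is not contained in $B$, so $A$ and $B$
overlap. The sets $A\cap B$ and $B\setminus A$ are nonempty proper subsets of $B$, and so
$q\le0$ on both. By \eqref{eq:skew} applied to $q$, one of $q(A\cup B)$ and $q(A\setminus B)$ is
at least $q(A)+q(B)>q(A)$. This contradicts the choice of $A$. Thus every member that meets $A$
is contained in $A$. Since the family is connected, $A=W$.

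(2) If distinct minimal deficient sets $A$ and $B$ meet, then they overlap. By \eqref{eq:cut}
we would have $2k>d(A)+d(B)\ge d(A\setminus B)+d(B\setminus A)\ge 2k$.
\end{proof}

\subsection{M\"obius inversion}

For a piece $(U,F,b)$ define
\[
\mu(U,F,b):=\sum_{\mathcal S}(-1)^{|\mathcal S|},
\]
where $\mathcal S$ ranges over the connected families of minimal deficient sets with union $U$.
A \emph{partial partition} of $X$ is a set of pairwise disjoint nonempty subsets of $X$, called
blocks. The empty partial partition is allowed. The \emph{restriction} of a piece $(X,F,b)$ to
a nonempty set $U\subseteq X$ is the piece $(U,F_U,b^U)$ given by
\[
F_U=F\cap E(U),\qquad b^U_v=b_v+d_{F\setminus E(U)}(v).
\]
Restriction does not change $d(A)$ for $A\subseteq U$.

\begin{proposition}\label{prop:mobius}
Let $(X,F,b)$ be a piece.
\begin{enumerate}
\item If $|b|\ge f(X)$ then $\mu(X,F,b)=0$.
\item If $f$ is the constant $k$, then $\mu(X,F,b)$ is $-1$ when $X$ is a minimal deficient set,
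and $0$ otherwise.
\item Summing over the partial partitions $\pi$ of $X$, we have
\begin{equation}\label{eq:inversion}
\sum_{\pi}\prod_{U\in\pi}\mu(U,F_U,b^U)=
\begin{cases}1&\text{if $(X,F,b)$ is free,}\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) follow from Lemma~\ref{lem:uncross}. The right side of \eqref{eq:inversion}
equals $\sum(-1)^{|\mathcal S|}$, taken over all families $\mathcal S$ of minimal deficient sets,
including the empty family. The unions of the connected components of $\mathcal S$ form a partial
partition $\pi$. Collecting the families with the same $\pi$ gives the left side.
\end{proof}

\begin{remark}
The minimal deficient sets, viewed as partial partitions with one block, are the atoms of the
lattice that they generate under joins. If $\{X\}$ belongs to this lattice, Rota's crosscut
theorem identifies $\mu(X,F,b)$ with its M\"obius invariant.
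\end{remark}

\section{Spanning subgraphs of an arbitrary graph}\label{sec:host}

\subsection{The recursion}

Let $R$ be a commutative ring containing edge weights $z_e$ and degree weights $a_0,a_1,\dots$.
The \emph{weight} of a piece is
\[
w(U,F,b):=\prod_{e\in F}z_e\prod_{v\in U}a_{d_F(v)+b_v}.
\]
Introduce a variable $x_v$ for each vertex, write $x^b=\prod_v x_v^{b_v}$, and let
\[
G_U:=\prod_{e=uv\in E(U)}\bigl(1+z_e(x_ux_v)^{c_e}\bigr).
\]
Define two linear functionals on $R[x_v:v\in U]$ by
\begin{equation}\label{eq:MN}
\begin{split}
M_U(x^b)&:=\sum_{F\subseteq E(U)}\mu(U,F,b)\,w(U,F,b),\\
N_U(x^b)&:=\sum_{F\,:\,(U,F,b)\text{ is free}}w(U,F,b).
\end{split}
\end{equation}
Thus $N_V(1)$ is the weighted number of covers of $f$.

By Proposition~\ref{prop:mobius}(1), $M_U$ vanishes on all monomials of degree at least $k$.
It therefore extends to power series, and we may define
\[
\lambda_U(P):=M_U(G_U^{-1}P).
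\]
This functional also vanishes on all monomials of degree at least $k$. Let $\alpha_v$ be the
functional $x_v^j\mapsto a_j$ on $R[x_v]$. Summing over the partial partitions $\pi$ of $X$, set
\begin{equation}\label{eq:L}
L_X:=\sum_{\pi}\ \bigotimes_{U\in\pi}\lambda_U\ \otimes
\bigotimes_{v\in X\setminus\bigcup\pi}\alpha_v,
\qquad L'_X:=L_X-\lambda_X .
\end{equation}
Note that $L'_X$ involves $\lambda_U$ only for proper subsets $U$ of $X$.

\begin{theorem}\label{thm:rec}
For every nonempty $X\subseteq V$ and every $P\in R[x_v:v\in X]$,
\begin{equation}\label{eq:NL}
N_X(P)=L_X(G_XP).
\end{equation}
Consequently,
\begin{equation}\label{eq:rec}
M_X(x^b)=\begin{cases}-L'_X(G_Xx^b)&\text{if }|b|<f(X),\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
We may take $P=x^b$. Multiply \eqref{eq:inversion} by $w(X,F,b)$ and sum over $F\subseteq E(X)$.
The right side becomes $N_X(x^b)$. We compute the contribution of a fixed $\pi$ to the left side.

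Let $E_0$ be the set of edges in $E(X)$ that do not lie inside a block of $\pi$. To choose $F$
is to choose, independently, a set $F_0\subseteq E_0$ and a set $F_U\subseteq E(U)$ for each block
$U$. Put $b'_v=b_v+d_{F_0}(v)$. Then $b^U=b'|_U$, and
\[
w(X,F,b)=\prod_{e\in F_0}z_e\prod_{U\in\pi}w(U,F_U,b'|_U)
\prod_{v\in X\setminus\bigcup\pi}a_{b'_v}.
\]
Summing first over the sets $F_U$ and then over $F_0$, we find that $\pi$ contributes
\[
\Bigl(\bigotimes_{U\in\pi}M_U\otimes\bigotimes_{v\in X\setminus\bigcup\pi}\alpha_v\Bigr)
\Bigl(x^b\prod_{e=uv\in E_0}\bigl(1+z_e(x_ux_v)^{c_e}\bigr)\Bigr).
\]
Now $M_U(Q)=\lambda_U(G_UQ)$ for all $Q$, and the product over $E_0$ times $\prod_{U\in\pi}G_U$
is $G_X$. So the contribution is the term of $L_X(G_Xx^b)$ indexed by $\pi$. This proves
\eqref{eq:NL}.

If $|b|<f(X)$ then no piece $(X,F,b)$ is free, and \eqref{eq:NL} reads
$0=L'_X(G_Xx^b)+M_X(x^b)$. The other case of \eqref{eq:rec} is Proposition~\ref{prop:mobius}(1).
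\end{proof}

\subsection{Algorithmic consequences}

Let $n=|V|$ and $m=|E|$. We assume that each value of $f$ can be found in polynomial time.

\begin{theorem}\label{thm:alg}
If $n!$ is invertible in $R$, the sum
\begin{equation}\label{eq:sum}
\sum_{F\text{ covers }f}\ \prod_{e\in F}z_e
\end{equation}
can be computed deterministically with $(k+2)^n(n+m)^{O(1)}$ operations in $R$.
\end{theorem}

\begin{proof}
Take all $a_j=1$. The values of $M_X$, $\lambda_X$ and $L'_X$ on $x^b$ do not change when each
$b_v$ is replaced by $\min(b_v,k)$. We store a functional with this property as a table indexed
by $b\in\{0,\dots,k\}^X$. There are $(k+2)^n$ pairs $(X,b)$ in all.

Precomposing with multiplication by one factor $1+z_e(x_ux_v)^{c_e}$ preserves the property and
costs two operations per entry. For a functional that vanishes in degrees at least $k$, this step
can be inverted at the same cost, by solving for the entries in order of decreasing degree. Hence
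by \eqref{eq:rec} we can pass from $L'_X$ to $M_X$, and from $M_X$ to $\lambda_X$, with $O(m+1)$
operations per entry.

It remains to compute $L'_X$ for all $X$ of size $j$, given $\lambda_U$ for $|U|<j$. If $j=1$,
all entries are $1$. For $j\ge2$ we use the ranked transform of \cite{BHKK1}. Let
$\varphi(U,b)=\lambda_U(x^b)+\delta_{|U|,1}$ if $0<|U|<j$, and $\varphi(U,b)=0$ otherwise. By
\eqref{eq:L}, the value $L'_X(x^b)$ is the sum of $\prod_{U}\varphi(U,b|_U)$ over the set
partitions of $X$. Therefore
\[
L'_X(x^b)=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\,[s^j]\exp\Bigl(\sum_{U\subseteq Y}
\varphi(U,b|_U)s^{|U|}\Bigr).
\]
Indeed, the alternating sum retains the tuples of sets whose union is $X$, and such sets are
disjoint when their sizes add up to $j$.

The pairs $(X,b)$, ordered by restriction, form a product of $n$ posets, each consisting of a
minimum and $k+1$ atoms. The inner sum is the zeta transform of this product and the outer sum is
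its M\"obius transform. Each is computed for all pairs at once, one coordinate at a time, with at
most $n(k+2)^n$ additions or subtractions of polynomials in $s$ of degree at most $n$. After the
stage $j=n$ we output $N_V(1)=L'_V(G_V)+M_V(1)$.
\end{proof}

\begin{corollary}\label{cor:alg}
The following can be computed in time $(k+2)^n$ times a polynomial in the length of the input:
\begin{enumerate}
\item the number of covers of $f$;
\item the probability that the surviving edges cover $f$, when the edges fail independently with
given rational probabilities in $(0,1)$;
\item a cheapest cover of $f$, if there is one, for nonnegative integer edge costs given in unary.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $z_e=1$. For (2) let $z_e$ be the odds that $e$ survives, and divide
\eqref{eq:sum} by $\prod_e(1+z_e)$. If $D$ is the product of the denominators of the $z_e$, then
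$D$ times \eqref{eq:sum} is a nonnegative integer with polynomially many digits. So it suffices
to compute in $\ZZ/N\ZZ$, where $N$ is a suitable power of $n!D+1$.

For (3) let $W$ be the sum of all costs. Work in $(\ZZ/N\ZZ)[u]/(u^{W+1})$, where $N>2^m$ is a
power of $n!+1$, and take $z_e=u^{\mathrm{cost}(e)}$. The lowest power of $u$ in \eqref{eq:sum}
gives the least cost. To find a cover, delete edges one at a time whenever the least cost is
unaffected.
\end{proof}

\subsection{Digraphs}

Now let $(V,E)$ be a loopless digraph with capacities, and let $d^+_F(A)$ be the capacity of the
arcs of $F$ that leave $A$. An integer function $f$ on the nonempty proper subsets of $V$ is
\emph{crossing supermodular} if $f(A)+f(B)\le f(A\cap B)+f(A\cup B)$ whenever $A$ and $B$ overlap
and $A\cup B\ne V$. We say that $F$ covers $f$ if $d_F^+\ge f$ on all nonempty proper subsets.
The constant $k$ gives the $k$-arc-connected spanning subdigraphs.

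\begin{theorem}\label{thm:di}
Theorem~\ref{thm:alg} and Corollary~\ref{cor:alg} hold for digraphs and crossing supermodular
functions $f\le k$, with $(k+1)^2+1$ in place of $k+2$.
\end{theorem}

\begin{proof}
Fix $\rho\in V$. A piece now has $U\subseteq V\setminus\{\rho\}$ and two vectors
$b^+,b^-\in\NN^U$. Let $F'$ consist of $F$ together with arcs $v\rho$ and $\rho v$ of capacities
$b_v^+$ and $b_v^-$, for $v\in U$. Then $q_0=f-d^+_{F'}$ is crossing supermodular. For nonempty
$A\subseteq U$ put
\[
q(A)=\max\{q_0(A),q_0(V\setminus A)\}.
\]
Suppose that $A,B\subseteq U$ overlap, and choose $A'\in\{A,V\setminus A\}$ and
$B'\in\{B,V\setminus B\}$ attaining the maxima. Since $\rho\notin A\cup B$, crossing
supermodularity applies to $A'$ and $B'$. Up to order and complementation, the pair
$A'\cap B'$, $A'\cup B'$ is either $A\cap B$, $A\cup B$ or $A\setminus B$, $B\setminus A$.
So $q$ is skew-supermodular, which is all that Lemma~\ref{lem:uncross}(1) uses. The set $U$ is
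deficient if and only if
\begin{equation}\label{eq:didef}
|b^+|<f(U)\quad\text{or}\quad|b^-|<f(V\setminus U).
\end{equation}

Take all degree weights equal to $1$. Use variables $x_v^+,x_v^-$ to record $b^+,b^-$, and give
an arc $e=uv$ the factor $1+\varepsilon z_e(x_u^+x_v^-)^{c_e}$, over the ring
$R[\varepsilon]/(\varepsilon^{m+1})$. Then $G_U$ is a unit of the polynomial ring, so $\lambda_U$
is defined. The proof of Theorem~\ref{thm:rec} is unchanged, with \eqref{eq:didef} as the
condition in \eqref{eq:rec}.

Since $f\le k$, the functional $M_U$ vanishes on the ideal generated by the elements
$x^{k+1}-x^k$, where $x$ ranges over the variables. Hence so do $\lambda_U$ and $L'_U$, and the
tables have $((k+1)^2+1)^{n-1}$ entries in all. We run the algorithm of Theorem~\ref{thm:alg},
inverting each factor of $G_U$ by a geometric series with $m+1$ terms. Finally we apply
$N_{V\setminus\{\rho\}}$ to the product of the factors of the arcs at $\rho$, with
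$x_\rho^\pm=1$, and add the coefficients of the powers of $\varepsilon$. This gives
\eqref{eq:sum}, and the proof of Corollary~\ref{cor:alg} applies as written.
\end{proof}

\section{Connection with symmetric functions}\label{sec:sym}

From now on graphs are simple, all capacities are $1$, and $f$ is the constant $k$ on \emph{all}
nonempty sets.

\subsection{The generating function for labeled graphs}

Let $R$ be a commutative $\QQ$-algebra containing $y,a_0,a_1,\dots$, and let $G$ and $H$ be as in
\eqref{eq:GH}. Define
\[
C_k(t):=\sum_{n\ge1}\frac{t^n}{n!}\sum_F y^{|F|}\prod_{v=1}^n a_{d_F(v)},
\]
where $F$ ranges over the edge sets of the $k$-edge-connected graphs on $[n]=\{1,\dots,n\}$.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is a unique series $\ell=\sum_{n\ge1}\ell_nt^n/n!$, with all
$\ell_n\in\Lambda_{<k}$, that satisfies \eqref{eq:system}. Moreover $C_k(t)=\langle\ell,G\rangle$.
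\end{theorem}

\begin{proof}
The coefficient of $t^n/n!$ in \eqref{eq:system} expresses the values
$\langle\ell_n,Gp_\nu\rangle$ in terms of $\ell_1,\dots,\ell_{n-1}$. Since $G$ has constant term
$1$, the matrix
\begin{equation}\label{eq:matrix}
\bigl(\langle p_\sigma,Gp_\nu\rangle\bigr)_{|\sigma|,|\nu|<k}
\end{equation}
is triangular when partitions are ordered by size, with positive integers on the diagonal. This
proves uniqueness.

Apply Section~\ref{sec:host} to complete graphs, with all $z_e=y$. The functional $\lambda_U$ is
then a relabeling of $\lambda_{[|U|]}$. As it vanishes in degrees at least $k$, there are
$\ell_n\in\Lambda_{<k}$ such that
\begin{equation}\label{eq:elln}
\langle\ell_n,g\rangle=-\lambda_{[n]}\bigl(g(x_1,\dots,x_n)\bigr)\qquad(g\in\Lambda).
\end{equation}
Also $\langle H,g\rangle=\alpha_1(g(x_1))$ by \eqref{eq:hd}. Let $\pi$ be a partial partition of
$[n]$ that leaves $j$ vertices uncovered. By \eqref{eq:coprod}, the term of
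$L_{[n]}(g(x_1,\dots,x_n))$ indexed by $\pi$ is
\[
\Bigl\langle H^j\prod_{U\in\pi}(-\ell_{|U|}),\,g\Bigr\rangle .
\]
The exponential formula now gives
\[
\langle\exp(tH-\ell),g\rangle=g(0)+\sum_{n\ge1}L_{[n]}\bigl(g(x_1,\dots,x_n)\bigr)\frac{t^n}{n!},
\]
where $g(0)$ is the constant term of $g$. Apply this to each homogeneous component of $Gp_\nu$
and add. Since $G(x_1,\dots,x_n)=G_{[n]}$, Theorem~\ref{thm:rec} yields
\[
\langle\exp(tH-\ell),Gp_\nu\rangle=\delta_{\nu,\emptyset}
+\sum_{n\ge1}N_{[n]}\bigl(p_\nu(x_1,\dots,x_n)\bigr)\frac{t^n}{n!}.
\]
A piece with $|b|<k$ is never free, so the last sum vanishes when $|\nu|<k$. Hence $\ell$ solves
\eqref{eq:system}.

Finally, $\langle\ell_n,G\rangle=-\lambda_{[n]}(G_{[n]})=-M_{[n]}(1)$. In the piece $([n],F,0)$,
the set $[n]$ is a minimal deficient set exactly when the graph $([n],F)$ is $k$-edge-connected.
The result follows from Proposition~\ref{prop:mobius}(2).
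\end{proof}

\subsection{Computing the coefficients}

In terms of power sums,
\begin{equation}\label{eq:Gp}
G=\exp\sum_{j\ge1}\frac{(-1)^{j-1}y^j}{2j}\,(p_j^2-p_{2j}).
\end{equation}

\begin{corollary}\label{cor:poly}
For fixed $k$, the number of $k$-edge-connected graphs on $[n]$ with $m$ edges can be computed in
time polynomial in $n$.
\end{corollary}

\begin{proof}
Take $R=\QQ[y]$ and all $a_d=1$, so that $H=\exp\sum_j p_j/j$. Let $\theta_1,\dots,\theta_{k-1}$
be indeterminates, and put $\theta_j=0$ for $j\ge k$. By \eqref{eq:eval} and \eqref{eq:Gp},
\begin{multline*}
\Bigl\langle H^i\exp\sum_j\frac{\theta_jp_j}{j},\,Gp_\nu\Bigr\rangle\\
=(1+y)^{\binom i2}\prod_{r}(i+\theta_{\nu_r})\,
\exp\sum_{j=1}^{k-1}\frac{(-1)^{j-1}y^j}{2j}\bigl(\theta_j^2+2i\theta_j-\theta_{2j}\bigr),
\end{multline*}
where the $\nu_r$ are the parts of $\nu$. Extracting coefficients in the $\theta_j$ evaluates
$\langle H^i\phi,Gp_\nu\rangle$ for every polynomial $\phi$ in $p_1,\dots,p_{k-1}$. These are the
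only scalar products needed to solve \eqref{eq:system} for $\ell_1,\dots,\ell_n$ in turn.

The computation involves polynomials in a bounded number of variables, of degree $O(n^2)$. Their
coefficients have polynomially many digits, because by \eqref{eq:elln} each
$\langle\ell_n,p_\nu\rangle$ is a polynomial in $y$ of degree $O(n^2)$ with integer coefficients
of size $2^{O(n^2)}$.
\end{proof}

The system has a second useful form.

\begin{proposition}\label{prop:moments}
For all $\phi\in\Lambda_{<k}$,
\begin{equation}\label{eq:moments}
\langle\phi\exp(tH-\ell),G\rangle=\langle\phi,G\rangle .
\end{equation}
Consequently $\ell$ is a critical point of the function
$\phi\mapsto\langle\phi+\exp(tH-\phi)-1,G\rangle$, and the critical value is $C_k(t)$.
\end{proposition}

\begin{proof}
Multiplication by $p_j$ is adjoint to $j\,\partial/\partial p_j$. By \eqref{eq:Gp}, this operator
sends $Gg$ to $Gg'$ with $\deg g'\le\deg g+j$. So there is $g\in\Lambda_{<k}$ such that
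$\langle\phi\,\Phi,G\rangle=\langle\Phi,Gg\rangle$ for all $\Phi$. Taking $\Phi=1$ gives
$g(0)=\langle\phi,G\rangle$. Taking $\Phi=\exp(tH-\ell)$ and using \eqref{eq:system} gives
\eqref{eq:moments}. This says that all directional derivatives of the given function vanish at
$\ell$, and the case $\phi=1$ shows that its value there is $\langle\ell,G\rangle$.
\end{proof}

\begin{example}
For cubic graphs take $k=3$, $y=1$ and $H=h_3$. The system gives $\ell_1=\ell_2=\ell_3=0$ and
$\ell_4=6p_1^2-5$. Since $\langle p_1^2,G\rangle=1$ and $\langle p_1^4,G\rangle=3$, we have
$\langle\ell_4^2,G\rangle=73$. By \eqref{eq:moments},
$\langle\ell_4h_3^4,G\rangle=\langle\ell_4^2,G\rangle$, and
$\langle\ell_nh_3^{8-n},G\rangle=0$ for $n=5,6,7$. There are $\langle h_3^8,G\rangle=19355$ cubic
graphs on $[8]$. So the coefficient of $t^8/8!$ in the equation for $\nu=\emptyset$ gives
\[
\langle\ell_8,G\rangle=19355-70\cdot73+35\cdot73=16800,
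\]
the known number of $3$-connected cubic graphs on $[8]$ \cite{Wormald}.
\end{example}

\subsection{Regular graphs}

A series in $\QQ[[t]]$ is \emph{differentially algebraic} if it and its derivatives are
algebraically dependent over $\QQ$.

\begin{theorem}\label{thm:dalg}
Let $S\subset\NN$ be finite and let $k\ge1$. The exponential generating function for
$k$-edge-connected graphs with all degrees in $S$ is differentially algebraic. In particular this
holds for $k$-edge-connected $r$-regular graphs.
\end{theorem}

The proof uses the following closure property. A power series is \emph{D-finite} if its partial
derivatives of all orders span a finite-dimensional space over the field of rational functions.
A series involving $p_1,p_2,\dots$ is D-finite if it becomes so whenever all but finitely many
$p_j$ are set to $0$.

\begin{proposition}[Gessel \cite{Gessel}; see also {\cite[Section 1.5]{CMS}}]\label{prop:gessel}
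Let $\Phi,\Psi\in\QQ[[t_1,\dots,t_r]][[p_1,p_2,\dots]]$ be D-finite in the $t_i$ and the $p_j$.
If $\Phi$ involves only finitely many $p_j$, and $\langle\Phi,\Psi\rangle$ is well defined as a
power series, then $\langle\Phi,\Psi\rangle$ is D-finite in $t_1,\dots,t_r$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dalg}]
Take $R=\QQ$, $y=1$ and $H=\sum_{d\in S}h_d$. Introduce a variable $s_\sigma$ for each partition
$\sigma$ with $|\sigma|<k$. For $|\nu|<k$ let
\[
Z_\nu(t,s):=\Bigl\langle\exp\Bigl(tH-\sum_\sigma s_\sigma p_\sigma\Bigr),\,Gp_\nu\Bigr\rangle
\in\QQ[[t,s]].
\]
A polynomial times the exponential of a polynomial is D-finite. So by \eqref{eq:Gp} and
Proposition~\ref{prop:gessel}, each $Z_\nu$ is D-finite. Let $\mathcal A$ be the $\QQ$-algebra
generated by $t$, the $s_\sigma$, and the $Z_\nu$ with all their partial derivatives. Its field of
fractions is finitely generated, so it has finite transcendence degree $\tau$.

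Write $\ell=\sum_\sigma s_\sigma(t)p_\sigma$. Since $s_\sigma(0)=0$, we may substitute
$s_\sigma(t)$ for $s_\sigma$. Let $\mathcal B\subseteq\QQ[[t]]$ be the image of $\mathcal A$ and
let $K$ be its field of fractions. Any $\tau+1$ elements of $\mathcal B$ are algebraically
dependent, because their preimages are. Thus $K$ has transcendence degree at most $\tau$.

Differentiating the equations $Z_\nu(t,s(t))=\delta_{\nu,\emptyset}$ gives a linear system for
the $s'_\sigma(t)$ with coefficients in $\mathcal B$. At $t=0$ its matrix is, up to sign and
transposition, the invertible matrix \eqref{eq:matrix}. Hence all $s'_\sigma(t)$ lie in $K$, and
by the chain rule $K$ is closed under $d/dt$. Since
$C_k(t)=\sum_\sigma s_\sigma(t)\langle p_\sigma,G\rangle$ belongs to $K$, the series
$C_k,C_k',\dots,C_k^{(\tau)}$ are algebraically dependent.
\end{proof}

\section{Unlabeled graphs}\label{sec:unl}

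Let $R=\QQ[y,a_0,a_1,\dots]$. We now use infinitely many alphabets $X_1,X_2,\dots$, and we give
the variables of $X_i$ degree $i$. Let $\tL=\bigotimes_i\Lambda(X_i)$, with the product scalar
product, and let $\tL_{<k}$ be its part of degree less than $k$. This is a free $R$-module of
finite rank. Let $\psi_j$ be the ring homomorphism given by
\[
p_d(X_i)\mapsto p_d(X_{ij}),\qquad t\mapsto t^j,\qquad y\mapsto y^j,\qquad a_d\mapsto a_d^j .
\]
Put $H=\sum_da_dh_d(X_1)$ and
\[
\tG:=\prod_{\{x,x'\}}\bigl(1+y^{l}x^{l/i}(x')^{l/i'}\bigr)^{\gcd(i,i')}\
\prod_x(1+y^ix^2)^{\lfloor (i-1)/2\rfloor}\prod_{x:\ i\text{ even}}(1+y^{i/2}x).
\]
Here $x\in X_i$ and $x'\in X_{i'}$, the first product is over unordered pairs of distinct
variables, and $l=\operatorname{lcm}(i,i')$.

Let $\widetilde C_k(t)$ be the sum of $t^ny^{|F|}\prod_va_{d_F(v)}$ over the isomorphism classes
of $k$-edge-connected graphs $([n],F)$, for $n\ge1$.

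\begin{theorem}\label{thm:unl}
For every $k\ge1$ there is a unique series $\ell\in t\tL_{<k}[[t]]$ such that
\begin{equation}\label{eq:unl}
\Bigl\langle\exp\sum_{j\ge1}\frac{\psi_j(tH-\ell)}{j},\ \tG g\Bigr\rangle=g(0)
\qquad\text{for all }g\in\tL_{<k}.
\end{equation}
Moreover $\widetilde C_k(t)=\langle\ell,\tG\rangle$.
\end{theorem}

\begin{proof}
The coefficient of $t^n$ in $\ell$ enters the coefficient of $t^n$ in \eqref{eq:unl} only through
the linear term with $j=1$. Since $\tG$ has constant term $1$, uniqueness follows by
triangularity, as in Theorem~\ref{thm:main}.

Let $\sigma$ be a permutation of a nonempty finite set $X$. For each cycle $c$ of $\sigma$ take
a variable $x_c$ from the alphabet $X_{|c|}$. Let $g_\sigma$ be the result of setting all other
variables to $0$ in $g$. A $\sigma$-invariant vector $b\in\NN^X$ has a constant value $b_c$ on
each cycle $c$, and we write $x^b=\prod_cx_c^{b_c}$. This monomial has degree $|b|$. We have
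\[
\tG_\sigma=\prod_O\bigl(1+y^{|O|}x^{d_O}\bigr),
\]
where $O$ ranges over the orbits of $\sigma$ on the edges of the complete graph on $X$, and $d_O$
is the degree vector of $O$. Indeed, two cycles of lengths $i$ and $i'$ are joined by
$\gcd(i,i')$ orbits of size $l$. A cycle of length $i$ contains $\lfloor(i-1)/2\rfloor$ orbits of
size $i$, and one of size $i/2$ if $i$ is even.

Define $M_\sigma$ and $N_\sigma$ by \eqref{eq:MN}, summing only over $\sigma$-invariant sets $F$,
and let $\lambda_\sigma(P)=M_\sigma(\tG_\sigma^{-1}P)$. All three vanish or not according to the
same rule as before: $M_\sigma$ and $\lambda_\sigma$ vanish in degrees at least $k$, and
$N_\sigma$ vanishes in degrees less than $k$.

The minimal deficient sets of a $\sigma$-invariant piece $(X,F,b)$ are disjoint by
Lemma~\ref{lem:uncross}(2), and $\sigma$ permutes them. Apply inclusion--exclusion to their
orbits. By Proposition~\ref{prop:mobius}(2), we obtain \eqref{eq:inversion} with $\pi$ ranging
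over the $\sigma$-invariant partial partitions, and with $U$ ranging over one block from each
orbit of $\sigma$ on $\pi$.

Consider an orbit of $j$ blocks, with representative $U$, and let $\tau=\sigma^j|_U$. The cycles
of $\sigma$ in the union of these blocks correspond to the cycles of $\tau$ and are $j$ times as
long. The $\sigma$-invariant sets of edges inside these blocks correspond to the $\tau$-invariant
subsets of $E(U)$, and weights are raised to the $j$th power. In particular, the factors of
$\tG_\sigma$ that come from these edges form $\tG_\tau$ with $y$ replaced by $y^j$. The computation
in the proof of Theorem~\ref{thm:rec} therefore gives
\begin{equation}\label{eq:NLsigma}
N_\sigma(P)=L_\sigma(\tG_\sigma P),\qquad
L_\sigma=\sum_\pi\ \bigotimes_{\text{orbits}}\lambda_\tau^{(j)}\otimes\bigotimes_c\alpha^{(|c|)}.
\end{equation}
Here $c$ ranges over the cycles not covered by $\pi$, and $\alpha$ is the functional
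$x^d\mapsto a_d$. The superscript $(j)$ means that $\psi_j$ is applied to the values of a
functional on monomials.

Define $\ell\in t\tL_{<k}[[t]]$ by
\[
\langle\ell,g\rangle=-\sum_{n\ge1}\frac{t^n}{n!}\sum_{\tau\in\sym_n}\lambda_\tau(g_\tau).
\]
A pair $(\sigma,\pi)$ is a set of components, each of which is an uncovered cycle or an orbit of
blocks. There are $j!/j$ cycles on $j$ points, so the uncovered cycles of length $j$ have
exponential generating function $\psi_j(tH)/j$. The number of components on $jn$ points that
consist of $j$ blocks, with $\tau$ in a given conjugacy class $K$ of $\sym_n$, is
\[
\frac{(jn)!}{j!\,(n!)^j}\cdot(j-1)!\cdot(n!)^{j-1}|K|=\frac{(jn)!\,|K|}{j\cdot n!}.
\]
The three factors count the blocks, their cyclic order, and the bijections between consecutive
blocks. So orbits of $j$ blocks have exponential generating function $-\psi_j(\ell)/j$. By
\eqref{eq:coprod} and the exponential formula,
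\[
\Bigl\langle\exp\sum_{j\ge1}\frac{\psi_j(tH-\ell)}{j},\,g\Bigr\rangle
=g(0)+\sum_{n\ge1}\frac{t^n}{n!}\sum_{\sigma\in\sym_n}L_\sigma(g_\sigma).
\]
Replace $g$ by $\tG g$, where $g\in\tL_{<k}$. By \eqref{eq:NLsigma} each summand becomes
$N_\sigma(g_\sigma)=0$, which proves \eqref{eq:unl}.

Finally, $-\lambda_\tau(\tG_\tau)=-M_\tau(1)$ is the weighted number of $k$-edge-connected graphs
fixed by $\tau$. Burnside's lemma gives $\langle\ell,\tG\rangle=\widetilde C_k(t)$.
\end{proof}

\section{Related work}\label{sec:related}

Inclusion--exclusion over minimal obstructions is a classical device; Robinson \cite{Robinson}
counted acyclic digraphs by applying it to sources. The disjointness of minimal violated sets is a
basic tool of network design, for instance in the work of Williamson, Goemans, Mihail and Vazirani
\cite{WGMV}, and Lemma~\ref{lem:uncross} is proved by the uncrossing method of that subject. The
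encoding of degree sequences by scalar products with $G$ is the one used by Gessel \cite{Gessel}
and by Chyzak, Mishna and Salvy \cite{CMS}.

Proposition~\ref{prop:moments} presents $C_k(t)$ as a value of a Legendre transform. For $k=2$
this is a version of the familiar passage from connected to one-particle irreducible Feynman
diagrams. Higher Legendre transforms go back to De Dominicis and Martin \cite{DM}. Carrington and
Guo \cite{CG} found that the fifth transform contains diagrams that are not five-particle
irreducible. This does not conflict with our result, since their notion of irreducibility ignores
cuts around a single vertex, while ours does not.

The algorithms of Section~\ref{sec:host} use exponential space, and unlike the algorithm of
\cite{AMPS}, Corollary~\ref{cor:alg}(3) requires small integer costs. We do not claim that their
running times are optimal. For the Steiner tree problem, where $k=1$, see the recent
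subexponential bounds of Hajiaghayi and Mittal \cite{HM}.

\appendix
\section{Symmetric functions as linear functionals}\label{sec:app}

We collect the facts about symmetric functions used above; see \cite[Chapter I]{Mac}. Let
$\Lambda$ be the ring of symmetric functions over a commutative $\QQ$-algebra $R$. We write $h_d$
for the complete symmetric functions, with $h_0=1$, and $p_\nu$ for the products of power sums,
with $p_\emptyset=1$. The $p_\nu$ are orthogonal for the Hall scalar product
$\langle\,,\rangle$, and each $\langle p_\nu,p_\nu\rangle$ is a positive integer. So every linear
functional on $\Lambda$ has the form $\langle\Phi,\cdot\rangle$ for a unique formal sum $\Phi$ of
homogeneous symmetric functions of distinct degrees. The functional vanishes in degrees at least
$k$ exactly when $\Phi\in\Lambda_{<k}$.

For $g\in\Lambda$ we have
\begin{align}
\langle h_d,g\rangle&=[x^d]\,g(x,0,0,\dots),\label{eq:hd}\\
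\Bigl\langle\exp\sum_j\frac{\theta_jp_j}{j},\,g\Bigr\rangle
&=g\big|_{p_j=\theta_j},\label{eq:eval}\\
\langle\Phi_1\cdots\Phi_r,g\rangle
&=\bigl\langle\Phi_1(Y_1)\cdots\Phi_r(Y_r),\,g(Y_1\cup\dots\cup Y_r)\bigr\rangle .\label{eq:coprod}
\end{align}
In \eqref{eq:coprod} the $Y_i$ are disjoint alphabets, and the scalar product on the right is
taken in each of them. The same identity holds in $\tL$, one tensor factor at a time.

Scalar products of two infinite sums are taken degree by degree. Each coefficient of $t$ in
\eqref{eq:system} is a finite combination of terms $\langle H^i\phi,Gg\rangle$ with
$\phi,g\in\Lambda$, and each such term is a finite sum. Indeed, by \eqref{eq:hd} and
\eqref{eq:coprod} it depends only on the monomials of $G$ that have degree at most $\deg\phi$
outside $i$ fixed variables. These come from graphs with at most $\binom i2+\deg\phi$ edges. The
same argument applies to \eqref{eq:unl}, where each coefficient of $t$ involves only finitely many
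alphabets.

\end{document}
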